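\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}

\begin{document}

\title[Lines on del Pezzo surfaces]
{A short proof of the Jahnel--Loughran theorem \\ on lines on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jahnel and Loughran proved that, over any number field, the Hasse principle
for lines fails for del Pezzo surfaces of degrees $8,5,3,2$ and $1$, and
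holds in the other degrees. We give a short proof which needs no computer,
no realisation theorem from inverse Galois theory and no theory of pencils of
quadrics. The cubic surfaces come from the trinomials $x^5+x^4+p$, and
degree $4$ is settled by a parity argument.
\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section{Introduction} \label{sec:intro}

The Hasse principle asks whether an object which exists over all completions
of a number field $k$ must exist over $k$ itself. Traditionally the object is
a point of a variety, but one can just as well ask for a line. A surface over
$k$ is said to \emph{fail the Hasse principle for lines} if it has a line over
each completion $k_v$ and has none over $k$. For del Pezzo surfaces, with
lines as in Definition~\ref{def:line}, the degrees in which this happens were
found by Jahnel and Loughran.

\begin{theorem}[{\cite[Thm.~1.4]{JL15}}] \label{thm:main}
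Let $k$ be a number field and $1 \leq d \leq 9$. A del Pezzo surface of degree
$d$ over $k$ which fails the Hasse principle for lines exists precisely when
$d \in \{8,5,3,2,1\}$.
\end{theorem}

Their proof is guided by a computer enumeration of the subgroups of the
relevant Weyl groups. If one keeps only what Theorem~\ref{thm:main} requires,
then two substantial cases remain.

The first is degree $3$, where one needs a quintic extension of $k$ with
controlled decomposition groups. Over $\QQ$, explicit fields are given in
\cite{JL15}. For arbitrary $k$ they are supplied either by Sonn's refinement
\cite{Son08} of Shafarevich's theorem on solvable Galois groups, or by
Kedlaya's construction \cite{Ked12} of fields with square-free discriminant.
The second is degree $4$. Here the computer-free argument of
\cite[\S 5]{JL15} combines Reid's theorem \cite{Rei72} on linear spaces in
intersections of two quadrics with the vanishing of a Tate--Shafarevich group.
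Colliot-Th\'el\`ene \cite{CT15} gave another argument, which rests on Amer's
theorem and on a local-global principle for the Witt group of $k(t)$.

The purpose of this note is to prove Theorem~\ref{thm:main} without any of
these tools. The cubic surfaces which we obtain are easy to write down. For
instance, if $\theta^5+\theta^4+3=0$, then the blow-up of the quadric
\begin{equation} \label{eqn:example}
x^2-28893\,y^2=zw \quad \mbox{in the closed point} \quad
(\theta:\theta^2:\theta^2-28893\,\theta^4:1)
\end{equation}
is a smooth cubic surface which fails the Hasse principle for lines over every
number field in which $3$ is unramified (see Remark~\ref{rem:explicit}).

Three observations shorten the proof. Firstly, the cubic surface can be built
by a single blow-up of a quadric, from an irreducible quintic $f$ with
non-square discriminant. For lines to exist locally it is then enough that $f$
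is never congruent to a fifth power modulo a prime. The trinomial $x^5+x^4+p$
has this property whatever its constant term, which leaves $p$ free to be
adapted to $k$. Secondly, in degrees $5,3,2$ and $1$ a congruence modulo $4$
or $5$ shows that no Galois invariant divisor class on our surfaces has
self-intersection $-1$. So the $27$, $56$ or $240$ lines never have to be
listed. Thirdly, a line on a quartic del Pezzo surface amounts to a choice of
one member from each of the five pairs of conic classes, up to reversing all
five choices. If every Galois element fixes a line, then parity forbids the
two members of a pair to be conjugate, and the choice can be made invariantly.

Several ingredients are taken from earlier work. Degrees $9,8$ and $7$ are
treated essentially as in \cite{JL15}. To that paper we also owe the use of
Chebotarev's theorem, the blow-ups of biquadratic points in degrees $5,2$ and
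$1$, and the discovery that a quintic together with the square root of its
discriminant gives a suitable Galois action in degree $3$. The use of
trinomials to restrict ramification is classical \cite{Uch70}, \cite{Yam70},
and at primes not dividing the discriminant Lemma~\ref{lem:quintic}(b) is a
case of Stickelberger's parity theorem. For other explicit families of
polynomials with prescribed behaviour at all places, see \cite{Koe16}. The
description of quartic del Pezzo surfaces by their five pairs of conic classes
is standard \cite{KST89}, and our argument in that degree can be viewed as a
combinatorial form of the one in \cite[\S 5]{JL15}, which also depends on $5$
being odd. A systematic account of the numbers of rational lines on blow-ups
of minimal del Pezzo surfaces is given in \cite{KMSU25}. The further results
of \cite{JL15}, on the classification and distribution of counter-examples
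and on higher dimensions, are not considered here.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains two lemmas on polynomials and three on del
Pezzo surfaces. Section~\ref{sec:main} goes through the degrees. Apart from
basic algebraic number theory and surface theory, we quote only the classical
description of del Pezzo surfaces over an algebraically closed field,
Chebotarev's density theorem (for $d=6,4$) and Ch\^atelet's theorem (for
$d=9$).

\subsection*{Notation}
Throughout, $k$ is a number field and $G=\Gal(\bar k/k)$. For each place $v$
we fix an embedding $\bar k \subset \bar k_v$, and so regard
$G_v=\Gal(\bar k_v/k_v)$ as a subgroup of $G$. We also fix two distinct odd
prime numbers $p$ and $q$ which are unramified in $k$. An integer divisible
exactly once by $p$, or exactly once by $q$, is then a non-square in $k$.

\section{Polynomials and del Pezzo surfaces} \label{sec:prelim}

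\subsection{Polynomials}
The following two lemmas hold all the arithmetic needed in degrees $5,3,2$
and $1$. The first is a variant of a well-known example.

\begin{lemma} \label{lem:biquadratic}
There are integers $a,b$ such that none of $a,b,ab$ is a square in $k$, while
for each place $v$ at least one of them is a square in $k_v$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem we can solve
$$a+b=1, \qquad a \equiv 0 \bmod 8, \qquad a \equiv p \bmod p^2, \qquad
b \equiv q \bmod q^2.$$
Then $p$ divides $a$ and $ab$ exactly once, and $q$ divides $b$ exactly once.
This gives the first claim. The second may be checked over the completions of
$\QQ$. One of $a,b$ is positive. If a prime $\ell$ divides $a$, then $b=1-a$
is a square in $\QQ_\ell$; this includes $\ell=2$. If $\ell$ divides $b$, then
$\ell$ is odd and $a=1-b$ is a square in $\QQ_\ell$. For any other $\ell$,
both $a$ and $b$ lie in $\ZZ_\ell^*$, in which the squares have index $2$.
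\end{proof}

\begin{lemma} \label{lem:quintic}
Let $f(x)=x^5+x^4+p$ and $D=p(3125p+256)$.
\begin{enumerate}
\item[(a)] Over $k$, the polynomial $f$ is irreducible and $D$ is not a
square.
\item[(b)] Over each $k_v$, the polynomial $f$ is reducible or $D$ is a
square.
\end{enumerate}
\end{lemma}
\begin{proof}
As $f'(x)=x^3(5x+4)$, the discriminant of $f$ is $5^5f(0)^3f(-4/5)=p^2D$. So
$D$ is a square in any extension of $\QQ$ over which $f$ splits.

(a) The prime $p$ is unramified in the Galois closure of $k/\QQ$, so we may
assume that $k/\QQ$ is Galois. Since $p$ divides $D$ exactly once, $D$ is not
a square in $k$. Every complex root $\theta$ of $f$ has $|\theta|>1$, because
$|\theta^5+\theta^4|=p>2$. Thus no non-constant monic factor of $f$ in
$\ZZ[x]$ has constant term $\pm1$, and as $f(0)$ is prime, $f$ is irreducible
over $\QQ$. Its irreducible factors over $k$ are therefore conjugate, and have
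a common degree $1$ or $5$. Degree $1$ is excluded as $\sqrt D \notin k$.

(b) Suppose that $f$ is irreducible over $k_v$, so that $v$ is
non-archimedean. By Hensel's lemma, the reduction of $f$ is a power of an
irreducible polynomial. It is not of the form $(x+c)^5$, since the
coefficients of $x^4$ and $x$ would give the incompatible equations
$$5c=1, \qquad 5c^4=0$$
in the residue field. Hence the reduction is irreducible, and a root of $f$
generates the unramified extension of $k_v$ of degree $5$. This extension is
Galois, so it splits $f$ and contains $\sqrt D$. Its degree being odd, we have
$\sqrt D \in k_v$.
\end{proof}

\subsection{Del Pezzo surfaces}
\subsubsection{Geometry} \label{sec:geometry}
A \emph{del Pezzo surface} is a smooth, projective, geometrically integral
surface $S$ for which $-K_S$ is ample, and its \emph{degree} is $d=K_S^2$. We
use the following classical facts over an algebraically closed field (see
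\cite[\S\S 24--26]{Man86} or \cite[Ch.~8]{Dol12}). The del Pezzo surfaces are
$\PP^1\times\PP^1$ and the blow-ups of $\PP^2$ in $9-d \leq 8$ points in
general position, and every degree $1\leq d\leq 9$ occurs. For such a blow-up
no three of the points are collinear. Its Picard group has an orthogonal basis
consisting of the pull-back $H$ of a line and the exceptional curves $E_i$,
with
$$H^2=1, \qquad E_i^2=-1, \qquad -K_S=3H-\textstyle\sum_i E_i.$$
When $4 \leq d \leq 7$, the $(-1)$-curves have classes
\begin{equation} \label{eqn:lines}
E_i, \qquad L_{ij}=H-E_i-E_j \quad (i \neq j), \qquad
M=2H-\textstyle\sum_{i=1}^5E_i,
\end{equation}
where $M$ is present only for $d=4$.

\subsubsection{Lines}
We adopt the conventions of \cite{JL15}.

\begin{definition} \label{def:line}
A \emph{line} on a del Pezzo surface $S$ is a curve $L$ with $-K_S\cdot L=3$
if $S$ is a form of $\PP^2$, with $-K_S\cdot L=2$ if $S$ is a form of
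$\PP^1\times\PP^1$, and with $-K_S\cdot L=1$ and $p_a(L)=0$ in all other
cases.
\end{definition}

For $d\leq 7$ the lines are thus the $(-1)$-curves. Call a class
$L\in\Pic S_{\bar k}$ \emph{exceptional} if $L^2=K_S\cdot L=-1$. The basis
above identifies $\Pic S_{\bar k}$ with $\Pic S_{\bar k_v}$ for every $v$.

\begin{lemma} \label{lem:classes}
A del Pezzo surface $S$ of degree $d\leq 7$ over $k$ has a line over $k$
(resp.~$k_v$) if and only if $G$ (resp.~$G_v$) fixes an exceptional class.
\end{lemma}
\begin{proof}
The class of a line is exceptional by adjunction. Conversely, let $L$ be an
exceptional class. Then $K_S-L$ has negative anticanonical degree, so
Riemann--Roch gives $h^0(L)\geq 1$. An effective divisor in the class $L$ has
anticanonical degree $1$, hence is integral, and it has arithmetic genus $0$
by adjunction. As $L^2<0$, it is the only effective divisor in its class. It
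therefore descends to the ground field whenever its class is Galois invariant.
\end{proof}

\begin{lemma} \label{lem:Chebotarev}
If a del Pezzo surface $S$ of degree $d\leq7$ over $k$ has a line over every
$k_v$, then each element of $G$ fixes a line of $S_{\bar k}$.
\end{lemma}
\begin{proof}
The group $G$ acts on $\Pic S_{\bar k}$ through a finite quotient. By
Chebotarev's density theorem \cite[Thm.~VII.13.4]{Neu99}, each element of this
quotient is conjugate to an element of the image of some $G_v$. That image
fixes a line.
\end{proof}

\subsubsection{Blow-ups}
For $D\in k^*$, let $Q_D\subset\PP^3$ be the smooth quadric $x^2-Dy^2=zw$. Its
chart $w=1$ is an affine plane with coordinates $x,y$, on which the two
rulings are given by $x\pm\sqrt D\,y=\mathrm{const}$. In particular, an
element of $G$ exchanges the rulings exactly when it moves $\sqrt D$. The next
lemma is a standard density argument.

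\begin{lemma} \label{lem:blow-up}
Let $X$ be $\PP^2$ or $Q_D$, and let $A$ be a product of finite field
extensions of $k$, of total degree $n$ with $1 \leq n<K_X^2$. Then $\Spec A$
can be embedded in $X$ in such a way that the blow-up of $X$ along it is a del
Pezzo surface of degree $K_X^2-n$.
\end{lemma}
\begin{proof}
Let $U\subset X(\bar k)^n$ be the set of $n$-tuples of distinct points whose
blow-up is a del Pezzo surface. It is Zariski open, because ampleness is an
open condition in proper families. It is non-empty by \S\ref{sec:geometry}.
(For the quadric, blow up $n+1$ points of the plane in general position.
Contracting $L_{12},E_3,\dots,E_{n+1}$ exhibits the result as a blow-up of
$\PP^1\times\PP^1$ in $n$ distinct points.)

Let $\iota_1,\dots,\iota_n$ be the $k$-algebra homomorphisms $A\to\bar k$.
Using an affine plane $\mathbb{A}^2_k\subset X$, consider the map
$$A^2\to(\bar k^2)^n\subset X(\bar k)^n, \qquad
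(s,t)\mapsto \big(\iota_i(s),\iota_i(t)\big)_{1\leq i\leq n}.$$
It induces an isomorphism $A^2\otimes_k\bar k\cong\bar k^{2n}$. As $k$ is
infinite, its image is Zariski dense, and so contains an element of $U$. The
$n$ points of this tuple are distinct and $G$ permutes them as it permutes the
$\iota_i$. They thus form the required copy of $\Spec A$.
\end{proof}

\section{The Hasse principle for lines in each degree} \label{sec:main}
We now prove Theorem~\ref{thm:main}. In degrees $9,7,6$ and $4$, we let $S$ be
a del Pezzo surface over $k$ with a line over every completion, and find a
line over $k$. In the remaining degrees we construct a counter-example.

\subsection{Degree $9$}
Here $S$ is a form of $\PP^2$, and the linear system of a line over $k_v$
gives an isomorphism $S_{k_v}\cong\PP^2_{k_v}$. Ch\^atelet's theorem
\cite[\S 4.5]{Poo17} states that a form of projective space over $k$ with a
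point over every completion is itself a projective space. Hence
$S\cong\PP^2_k$, which contains a line.

\subsection{Degree $8$}
For any finite set $\Sigma$ of places, there is a smooth conic over $k$ with
no $k$-point but with a $k_v$-point for all $v\in\Sigma$. Indeed, take a
finite place $w\notin\Sigma$ of odd residue characteristic and a uniformiser
$\pi\in k$ at $w$. By weak approximation, some $u\in k^*$ is a square at all
$v\in\Sigma$ and a non-square unit at $w$. The conic $x^2-uy^2=\pi z^2$ then
has points at the places of $\Sigma$. It has none at $w$, where the non-zero
values of $x^2-uy^2$ have even valuation.

Let $C_1$ be such a conic for $\Sigma=\emptyset$. A conic has points at all
places of good reduction, so the set of $v$ with $C_1(k_v)=\emptyset$ is
finite. Let $C_2$ be such a conic for this set. The lines on $C_1\times C_2$
are the fibres of the two projections, so this surface has a line over a given
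field exactly when $C_1$ or $C_2$ has a point there. It is therefore a
counter-example.

\subsection{Degree $7$}
Among the three lines $E_1,L_{12},E_2$, only $L_{12}$ meets both of the
others. It is thus fixed by $G$.

\subsection{Degree $6$}
The lines $E_1,L_{12},E_2,L_{23},E_3,L_{13}$ form a hexagon, on which $G$ acts
through a subgroup of the dihedral group. By Lemma~\ref{lem:Chebotarev} this
subgroup contains no non-trivial rotation, so it has order at most $2$. Its
generator fixes a line, again by Lemma~\ref{lem:Chebotarev}, and this line is
defined over $k$.

\subsection{Degrees $5$, $2$ and $1$}
Let $a,b$ be as in Lemma~\ref{lem:biquadratic} and put
$B=k(\sqrt a,\sqrt b)$, a field of degree $4$ over $k$. The field
$k(\sqrt[3]{p})$ has degree $3$ by Eisenstein's criterion. Applying
Lemma~\ref{lem:blow-up} to $\PP^2$ and to
$$A=B, \qquad A=B\times k(\sqrt[3]{p}), \qquad A=B\times B,$$
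we obtain del Pezzo surfaces of degrees $5$, $2$ and $1$.

Each $G_v$ fixes $\sqrt c$ for some $c\in\{a,b,ab\}$, and so preserves the
pair of $k$-embeddings $B\to\bar k$ which fix $\sqrt c$. If $E_i,E_j$ are the
corresponding exceptional curves, then $G_v$ fixes the exceptional class
$H-E_i-E_j$.

On the other hand, in a $G$-invariant class the coefficient of $E_i$ is
constant along each orbit. In the three cases, such a class therefore has
self-intersection
$$\alpha^2-4\beta^2, \qquad \alpha^2-4\beta^2-3\gamma^2, \qquad
\alpha^2-4\beta^2-4\gamma^2,$$
with $\alpha,\beta,\gamma\in\ZZ$. Modulo $4$ this is $\alpha^2$ or
$\alpha^2+\gamma^2$, and so it is never $-1$. By Lemma~\ref{lem:classes}, all
three surfaces are counter-examples.

\subsection{Degree $4$}
Let $\mathcal C\subset\Pic S_{\bar k}$ be the set of sums of two distinct
lines which meet. It is stable under $G$. By \eqref{eqn:lines}, these sums are
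$E_j+L_{ij}$, $E_i+M$ and $L_{ij}+L_{lm}$ with $i,j,l,m$ distinct. So
$\mathcal C$ consists of the five pairs
$$C_i=H-E_i, \qquad C_i^*=-K_S-C_i \qquad (1\leq i\leq5).$$
The involution $C\mapsto C^*=-K_S-C$ commutes with $G$, and for every line $L$
we have
\begin{equation} \label{eqn:parity}
L\cdot C+L\cdot C^*=1.
\end{equation}

Call $T\subset\mathcal C$ a \emph{transversal} if it contains exactly one
member of each pair. The number $L\cdot C_i$ is $0$ or $1$, and the set of $i$
for which it is $1$ equals
$$\{j\} \mbox{ for } L=E_j, \qquad
\{1,\dots,5\}\setminus\{j,l\} \mbox{ for } L=L_{jl}, \qquad
\{1,\dots,5\} \mbox{ for } L=M.$$
Each subset of odd size occurs here once. Thus
$$L\mapsto T(L)=\{C\in\mathcal C: L\cdot C=1\}$$
is a $G$-equivariant injection, whose image consists of the transversals which
contain an odd number of the $C_i$. Since $5$ is odd, for any transversal $T$
one of $T$ and $T^*$ lies in this image. It is therefore enough to find a
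$G$-stable transversal.

Suppose that $\sigma(C)=C^*$ for some $\sigma\in G$ and $C\in\mathcal C$. By
Lemma~\ref{lem:Chebotarev}, $\sigma$ fixes a line $L$. Then
$L\cdot C=L\cdot C^*$, contrary to \eqref{eqn:parity}. Hence the $G$-orbits in
$\mathcal C$ fall into pairs $O,O^*$ with $O\neq O^*$. The union of one orbit
from each pair is a $G$-stable transversal, and so $S$ has a line over $k$.

\subsection{Degree $3$}
Let $f$ and $D$ be as in Lemma~\ref{lem:quintic}. Applying
Lemma~\ref{lem:blow-up} to $Q_D$ and $A=k[x]/(f)$, we obtain a del Pezzo
surface $S$ of degree $3$. The group $\Pic S_{\bar k}$ has a basis formed by
the classes $F_1,F_2$ of the two rulings and by the exceptional curves
$E_1,\dots,E_5$, which $G$ permutes like the roots of $f$. The only non-zero
products of basis elements are $F_1\cdot F_2=1$ and $E_i^2=-1$. Writing
$E=E_1+\dots+E_5$, we have $-K_S=2F_1+2F_2-E$. Hence the classes
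$$E_i, \qquad F_1+F_2-E_i-E_j-E_l \quad (i,j,l \mbox{ distinct}), \qquad
2F_1+F_2-E$$
are exceptional.

Let $v$ be a place of $k$. By Lemma~\ref{lem:quintic}(b), over $k_v$ either
$f$ has a linear factor, or $f$ has a cubic factor, or $D$ is a square.
Accordingly, $G_v$ fixes a class of the first, second or third kind.

By Lemma~\ref{lem:quintic}(a), the group $G$ is transitive on $\{F_1,F_2\}$
and on $\{E_1,\dots,E_5\}$. An invariant class is thus of the form
$\alpha(F_1+F_2)+\beta E$ with $\alpha,\beta\in\ZZ$, and has self-intersection
$$2\alpha^2-5\beta^2\equiv 0 \mbox{ or } {\pm2} \pmod 5.$$
This is never $-1$. By Lemma~\ref{lem:classes} the surface $S$ is a
counter-example, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark} \label{rem:explicit}
In degree $3$ one can replace Lemma~\ref{lem:blow-up} by the explicit choice
$$P_i=(\theta_i:\theta_i^2:\theta_i^2-D\theta_i^4:1)\in Q_D,$$
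where $\theta_1,\dots,\theta_5$ are the roots of $f$. It suffices to check
that no two of the $P_i$ lie on a line of $Q_D$ and that no four are coplanar.
Indeed, projection from $P_1$ then presents the blow-up as that of $\PP^2$ in
six points, namely the images of $P_2,\dots,P_5$ and of the two lines through
$P_1$. By the same two conditions, no three of these are collinear and no
conic contains all six; that is, they are in general position.

If $P_i$ and $P_j$ were on a line of $Q_D$, then
$(\theta_i+\theta_j)\sqrt D=\pm1$. This is impossible, as the $\theta_i$ are
algebraic integers and $D$ is not a unit. If four of the points were coplanar,
then four of the $\theta_i$ would be the roots of a quartic with no cubic
term, and would sum to $0$. The fifth root of $f$ would then be $-1$, whereas
$f(-1)=p$. The case $p=3$ is the surface \eqref{eqn:example}.
\end{remark}

\end{document}
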